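\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{Existence of the value and construction of $\epsilon$-equilibria\\
in duels with silent and noisy shots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

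\begin{abstract}
Duels are known to have a value when all bullets are silent, when all bullets are noisy, and in particular mixed cases. We prove that every duel with finitely many bullets has a value, for any combination of silent and noisy bullets and any continuous accuracies that vanish at the start. The value does not depend on how simultaneous shots are treated. We obtain $\epsilon$-Nash equilibria by solving associated finite games with alternating moves and playing their optimal strategies at randomly perturbed times. For Lipschitz accuracies and $N$ rounds the error is $O(1/N)$. The theorem holds for a general class of zero-sum games of timing, in which the players may have private information and may observe both common and private Brownian signals. Examples show that neither of our two conditions at the ends of the time interval can be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

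We study the general two-person duel. Player 1 (the maximizer) has $n_1$ bullets and Player 2 (the minimizer) has $n_2$ bullets, which they may fire during the time interval $[0,1]$. A shot by Player $i$ at time $t$ hits with probability $P_i(t)$, and the first hit ends the game. If shots are fired, in this order, by Players $i_1,\dots,i_n$ at times $t_1\le\dots\le t_n$, then the expected payment from Player 2 to Player 1 is
\begin{align}\label{eq:duel}
u=\sum_{k=1}^n(-1)^{i_k+1}P_{i_k}(t_k)\prod_{j<k}\big(1-P_{i_j}(t_j)\big).
\end{align}
Each bullet is either \textit{noisy} or \textit{silent}. A noisy shot is heard by the opponent, who may change plans at once. A silent shot that misses goes unnoticed. A duel with bullets of both kinds is called \textit{mixed}. One may also think of two competitors who each have a few attempts to win a market, some public and some secret.

Let $J(\sigma_1,\sigma_2)$ be the expected payoff under randomized strategies $\sigma_1$ and $\sigma_2$, which are defined in Section \ref{sec:setup}. We use two solution concepts.

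1. The game has a \textit{value} $V$ if the lower and upper values
\begin{align*}
V_*:=\sup_{\sigma_1}\inf_{\sigma_2}J(\sigma_1,\sigma_2),\qquad V^*:=\inf_{\sigma_2}\sup_{\sigma_1}J(\sigma_1,\sigma_2)
\end{align*}
are both equal to $V$.

2. A pair $(\sigma_1^*,\sigma_2^*)$ is an \textit{$\epsilon$-Nash equilibrium} if, for all $\sigma_1$ and $\sigma_2$,
\begin{align*}
J(\sigma_1,\sigma_2^*)-\epsilon\le J(\sigma_1^*,\sigma_2^*)\le J(\sigma_1^*,\sigma_2)+\epsilon .
\end{align*}

Duels have been studied since the late 1940s \cite{Blackwell,Karlin}. Restrepo \cite{Restrepo} solved the silent duel with arbitrary numbers of bullets, and Fox and Kimeldorf \cite{FK} did the same for the noisy duel. Mixed duels have been solved only in special cases; see the surveys \cite{Kimeldorf,Radzik,RR}. To the best of our knowledge it has remained open whether the general mixed duel has a value, even for $n_1$ noisy bullets against $n_2$ silent ones.

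The difficulty is that \eqref{eq:duel} jumps when two shots change order, and a discontinuous game need not have a value \cite{SW}. In a silent duel each player prefers to be just before the opponent, so all jumps have the same direction. In a noisy duel both stocks of bullets are always known, so one can use induction. A mixed duel has neither property. A player does not know how many silent bullets the opponent has left, and may want to precede a silent shot but to wait for a noisy one. Very simple games that combine private information with conflicting preferences about timing have no value, as Example \ref{ex:start} shows.

\subsection{Main contributions}

\begin{enumerate}[(i)]
\item Every duel with continuous accuracies and $P_1(0)P_2(0)=0$ has a value; see Theorem \ref{thm:duel}. The numbers, kinds and order of the bullets are arbitrary, and the accuracies need not be monotone. The value is the same for every rule for simultaneous shots.

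\item We construct $\epsilon$-Nash equilibria from the solutions of finite games, with an explicit error bound; see Construction \ref{con:lift} and Theorem \ref{thm:main}. For fixed numbers of bullets and Lipschitz accuracies, the value is found to within $\epsilon$ by a linear program of size polynomial in $1/\epsilon$; see Remark \ref{rem:LP}.

\item These results follow from a theorem on zero-sum games of timing with finitely many silent and noisy actions. It allows private types on both sides, and payoffs driven by diffusions that are observed in common or privately. The players' preferences for acting first or second are restricted only at times $0$ and $1$.

\item Neither of these two restrictions can be omitted; see Examples \ref{ex:start} and \ref{ex:end}.
\end{enumerate}

\subsection{Comparison with related work}

We take the idea of randomizing to avoid ties from Christensen and Lindensj\"o \cite{CL}, who study zero-sum Dynkin games for one-dimensional diffusions with unordered payoffs. They first solve an associated game in which simultaneous stopping causes no difficulty. They then return to the original game by replacing sure stopping, where needed, with stopping at a high but finite rate. This costs at most $\epsilon$ and prevents the opponent from stopping at the same instant.

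Their associated game is obtained by modifying the payoffs pointwise, which uses that both players know the state and that the first action ends the game. Neither is true in a mixed duel. We modify the order of moves instead. This gives one associated game for each player, and the main work is to show that their values are close. When there is a common Brownian signal, we use an observation that resembles their bounded stopping rate: a move that has small conditional probability can be postponed at little risk (Lemma \ref{lem:foresight}).

Other work that we build on or extend is the following.
\begin{itemize}
\item Solved mixed duels include one silent and one noisy bullet against a noisy one \cite{Smith}, several silent bullets against a noisy one \cite{Styszynski}, and two noisy bullets against a silent one \cite{Kurisu}. Duels with uncertain ammunition are solved in \cite{Cegielski,Teraoka}. These papers give explicit strategies, which we do not attempt in general.
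\item Randomizing over a short interval in order to avoid ties appears already in \cite{FK}. It is also used for Dynkin games with symmetric information in \cite{LS,TV}.
\item De Angelis, Merkulov and Palczewski \cite{DMP} prove that Dynkin games with asymmetric information have a value; see \cite{DHP,DPS} for recent developments. Their information structures are more general than ours, but the game ends at the first action and moving second must be an advantage at all times. Duels satisfy neither condition.
\item Approximation by upper and lower games with alternating moves is classical for differential games \cite{Friedman,VL}. Making private information independent by a change of measure is also a standard device \cite{Witsenhausen}.
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:setup} defines the general game and the associated games. Section \ref{sec:main} contains the construction and the main theorem. Section \ref{sec:duels} applies it to duels and gives examples. Section \ref{sec:limits} shows what can happen without our assumptions. The proofs are in Appendices \ref{app:A}, \ref{app:B} and \ref{app:C}.

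\section{Model specification, strategies and associated games}\label{sec:setup}

\textbf{Information.} The state of nature is $\omega=(\theta,W)$. Here $\theta=(\theta_1,\theta_2)$ lies in a finite set $\Theta_1\times\Theta_2$, and $W=(W^0,W^1,W^2)$ is a continuous path from $[0,1]$ to $\mathbb R^d$ whose coordinates are split into three blocks. Any block may be absent, and $d=0$ is allowed. Player $i$ knows the type $\theta_i$ and observes $O^i:=(W^0,W^i)$ as time passes. Let $\QQ$ be the law under which $\theta$ is uniformly distributed and $W$ is an independent standard Brownian motion. The law of $\omega$ is an arbitrary probability $\PP\ll\QQ$.

\medskip\noindent\textbf{Actions.} The players have disjoint finite sets of actions $A_1$ and $A_2$. Each action $a$ has a \textit{sound} $y(a)$, which is either a letter of some finite alphabet or the empty word $\emptyset$. In the second case $a$ is silent. The sound of a word of actions is the concatenation of the sounds of its letters.

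The sequences of actions available to type $\theta_i$ form a nonempty set $\cL_i(\theta_i)$ of words over $A_i$, which contains every prefix of each of its words. All these words have length at most $K$, where $K\ge1$. We call $\alpha$ a \textit{continuation} of $\gamma$ if $\gamma\alpha\in\cL_i(\theta_i)$.

A \textit{record} is a sequence $R=((a_1,t_1),\dots,(a_n,t_n))$ with $n\ge 0$ and $0\le t_1\le\dots\le t_n\le1$ that contains at most $K$ actions of each player. The order of the entries matters even when times coincide. The set $\cR$ of records is a finite disjoint union of simplices, and hence compact. A record is \textit{feasible} for $\theta$ if the actions of each Player $i$ spell a word in $\cL_i(\theta_i)$. We write $(\alpha,t)$ for the letters of $\alpha$, all taken at time $t$, and we concatenate records by juxtaposition. The payoff is a function $u(\omega,R)$.

\medskip\noindent\textbf{Strategies.} A \textit{move} is a pair $(\alpha,t)$ with $\alpha\neq\emptyset$. Thus, as in the classical duel, several bullets may be fired at once. A \textit{history} $h$ of Player $i$ lists, in order and with their times, the player's own moves and the nonempty sounds of the opponent's moves. Let $t(h)$ be the last time in $h$, with $t(h)=0$ if $h$ is empty.

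\begin{definition}[Admissible strategies]\label{def:strategy}
A strategy of Player $i$ is a measurable map that assigns a \textit{plan} $(\alpha,\tau)$ to each seed $\xi_i\in[0,1]$, type $\theta_i$, history $h$ and path $o$ of $O^i$. We require that:
\begin{enumerate}[(i)]
\item $\tau\in[t(h),1]\cup\{\infty\}$, and if $\tau\le1$ then $\alpha$ is a nonempty continuation of the player's word in $h$;
\item if $\tau<t\le1$ and $o'=o$ on $[0,t]$, then the plan is unchanged when $o$ is replaced by $o'$.
\end{enumerate}
\end{definition}

The seeds are uniformly distributed and independent of each other and of $\omega$. Play starts from empty histories, and at each step the two current plans are compared. If $\tau_1=\tau_2=\infty$, play ends. If $\tau_i<\tau_j$, then Player $i$ makes the planned move, the record and the histories are updated, and the step is repeated. A silent move leaves the opponent's history, and hence the opponent's plan, unchanged. If $\tau_1=\tau_2\le1$, there is a \textit{tie}. In the absence of ties, play ends with a feasible record $R$ after at most $2K$ moves.

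\begin{definition}[Expected payoff]\label{def:payoff}
The expected payoff is any real function $J$ of pairs of strategies such that
$J(\sigma_1,\sigma_2)=\E_\PP\, u(\omega,R)$ whenever a tie has probability zero.
\end{definition}

We refer to the choice of $J$ on the remaining pairs as the \textit{tie rule}. For instance, tied shots may take effect together, or in an order chosen by a coin, or the game may end with some payment. The value and $\epsilon$-Nash equilibria are defined as in Section \ref{sec:intro}.

\subsection{Assumptions and notation}

\begin{assumption}[Standing assumptions]\label{ass}\quad
\begin{enumerate}[(i)]
\item The function $u$ is measurable in $\omega$ and continuous in $R$, and $\E_\PP\max_{R\in\cR}|u(\omega,R)|<\infty$.
\item For $\PP$-almost every $\omega$,
\begin{align}\label{eq:start}
u\big(\omega,(\alpha,0)(\beta,0)R\big)\le u\big(\omega,(\beta,0)(\alpha,0)R\big)
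\end{align}
whenever $\alpha$ is a word over $A_1$, $\beta$ is a word over $A_2$, and these records are feasible.
\item Each $\gamma\in\cL_i(\theta_i)$ has a continuation $c_i(\theta_i,\gamma)$, its \textit{closing word}, such that the following holds for $\PP$-almost every $\omega$. Let $R$ be a feasible record in which the players' words are $\gamma_1$ and $\gamma_2$, and put $c_i=c_i(\theta_i,\gamma_i)$. Then
\begin{align}\label{eq:end}
u\big(\omega,R\,(c_2,1)(\alpha,1)\big)\le u\big(\omega,R\,(c_1,1)(\beta,1)\big)
\end{align}
for all continuations $\alpha$ of $\gamma_1$ and $\beta$ of $\gamma_2$.
\end{enumerate}
\end{assumption}

Condition (ii) says that there is no race to be first at time $0$. Condition (iii) says that there is no contest to be last at time $1$, because closing first is at least as good as having the last word. In a duel, to close is to fire all remaining bullets.

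Put $\bar u:=u\,d\PP/d\QQ$. Then $\bar u$ satisfies Assumption \ref{ass} with $\QQ$ in place of $\PP$, and $\E_\PP u(\omega,R)=\E_\QQ\bar u(\omega,R)$ for every random record $R$. We use the maximum norm on $\mathbb R^d$ and the supremum norm $\|\cdot\|_\infty$ on paths. For a function $\varphi$ of $(\omega,R)$ we set $\|\varphi\|:=\E_\QQ\max_R|\varphi(\omega,R)|$.

Two records are \textit{$\delta$-close} if they list the same actions in the same order and corresponding times differ by at most $\delta$. A function $\varphi(\theta,x,R)$ is \textit{regular}, with constants $M,L$ and modulus $m$, if:
\begin{itemize}
\item $|\varphi|\le M$, and $\varphi$ is $L$-Lipschitz in the path $x$;
\item $\varphi$ changes by at most $m(\delta)$ between $\delta$-close records, where $m$ is nondecreasing and $m(0+)=0$.
\end{itemize}

The \textit{defect} $D_\varphi(\theta,x)$ is the largest violation of \eqref{eq:start} plus the largest violation of \eqref{eq:end} by the function $\varphi(\theta,x,\cdot)$, with the closing words of Assumption \ref{ass}. Each of the two terms is the supremum of $0$ and of certain differences of two values of $\varphi(\theta,x,\cdot)$. Hence, for regular $\varphi$,
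\begin{align}\label{eq:defect}
D_\varphi\text{ is $4L$-Lipschitz in $x$,}\qquad \E_\QQ D_\varphi(\theta,W)\le4\|\bar u-\varphi\| .
\end{align}

\subsection{Associated games with alternating moves}\label{sec:assoc}

Fix $N\ge3$. For $z\in\mathbb R$, let $q(z)$ be obtained by truncating $z$ to $[-\log N,\log N]$ and rounding down to a multiple of $1/N$. We apply $q$ to vectors coordinatewise. It takes finitely many values, and $|q|\le2\log N$.

Let $Z_k=(Z_k^0,Z_k^1,Z_k^2)$, $k=1,\dots,N$, be independent copies of $q(\zeta)$, where $\zeta$ is standard normal in $\mathbb R^d$. Let $S$ be the piecewise linear path with $S_{k/N}=N^{-1/2}\sum_{j\le k}Z_j$ for $k=0,\dots,N$.

\begin{problem}[The associated games]\label{prob:assoc}
Let $\varphi$ be regular. In the \textit{lower game} $\Gamma_N^-$, chance draws $\theta$ uniformly and independently of $Z$, and Player $i$ learns $\theta_i$. In round $k=1,\dots,N$, each Player $i$ learns $(Z_k^0,Z_k^i)$, then Player 2 has a turn, and then Player 1 has a turn. After round $N$, Player 2 has one more turn.

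In his or her $k$th turn a player chooses a continuation, possibly empty, of the word played so far. It is recorded with time $\min(k/N,1)$, and the opponent is told its sound. The payoff to Player 1 is $\varphi(\theta,S,R)$.

The \textit{upper game} $\Gamma_N^+$ is the same, except that Player 1 has the first turn in each round and the extra turn at the end.
\end{problem}

These games are finite, so they have values $v_N^-$ and $v_N^+$ and optimal mixed strategies. The next result is proved in Appendix \ref{app:A}.

\begin{proposition}[The two associated values are close]\label{prop:close}
For every regular $\varphi$,
\begin{align*}
v_N^+-v_N^-\le \E D_\varphi(\theta,S)+3m(1/N)+12K(M+L)N^{-1/4}\log N .
\end{align*}
The last term can be omitted if $d=0$.
\end{proposition}

For $d=0$ the reason is simple: the two games have the same alternating sequence of turns, apart from the first and the last. For $d>0$ they also differ in who is first to react to each new piece of information.

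\section{General existence of the value and construction of $\epsilon$-equilibria}\label{sec:main}

A strategy of an associated game is carried over to continuous time as follows.

\begin{construction}[Playing at perturbed times]\label{con:lift}
Let $s$ be a mixed strategy of Player 1 in $\Gamma_N^-$. From his seed he draws a pure strategy according to $s$. Independently, he draws independent times $T_1,\dots,T_N$, with $T_k$ uniform on $(k/N-N^{-2},\,k/N)$. Put $T_0=0$ and
\begin{align}\label{eq:Z}
\zeta_k:=\frac{W_{T_k}-W_{T_{k-1}}}{\sqrt{T_k-T_{k-1}}},\qquad Z_k:=q(\zeta_k).
\end{align}
He takes his $k$th turn at time $T_k$, when he knows $(Z_j^0,Z_j^1)$ for $j\le k$. He treats everything heard during $[T_{j-1},T_j)$ as the sound of the $j$th turn of Player 2.

Formally, at a history $h$ he plans to move at the first $T_k>t(h)$ for which the pure strategy prescribes a nonempty word if nothing more is heard, and he plans to play that word. If there is no such $T_k$, or if $h$ is inconsistent with this rule, then $\tau=\infty$. This is an admissible strategy, which we call the \textit{lift} of $s$. Strategies of Player 2 in $\Gamma_N^+$ are lifted in the same way.
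\end{construction}

The construction can be read as follows.
\begin{itemize}
\item The opponent cannot predict any $T_k$ exactly, so she cannot cause a tie.
\item However fast she reacts, all that she does between two of his turns amounts to a single turn of the associated game.
\item Each player can therefore impose an alternating game on the other, and by Proposition \ref{prop:close} it hardly matters who does so.
\end{itemize}

\begin{theorem}[Existence of the value and construction of $\epsilon$-equilibria]\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[(i)]
\item The game has a value $V$, which is the same for every tie rule.
\item Let $\varphi$ be regular and $N\ge3$. Let $\sigma_1^*$ and $\sigma_2^*$ be the lifts of optimal strategies of Player 1 in $\Gamma_N^-$ and of Player 2 in $\Gamma_N^+$. Put
\begin{align}\label{eq:eps}
\epsilon:=6\|\bar u-\varphi\|+5m(2/N)+CK(M+L)N^{-1/4}\log N,
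\end{align}
where $C$ depends only on $d$, and $C=0$ if $d=0$. Then $(\sigma_1^*,\sigma_2^*)$ is an $\epsilon$-Nash equilibrium, $|V-v_N^\pm|\le\epsilon$, and
\begin{align*}
J(\sigma_1,\sigma_2^*)-\epsilon\le V\le J(\sigma_1^*,\sigma_2)+\epsilon\qquad\text{for all }\sigma_1,\sigma_2 .
\end{align*}
\item The number \eqref{eq:eps} can be made arbitrarily small by the choice of $\varphi$ and $N$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:B}. Since the guarantees in (ii) hold against all strategies, we also obtain the following.

\begin{corollary}[Other conventions for reactions]\label{cor:conv}
The value exists and is unchanged if the players are restricted to any classes of strategies that contain the lifts. In particular, it does not matter whether a player may answer a noisy shot at the same instant or only strictly later.
\end{corollary}

\section{Duels, and examples}\label{sec:duels}

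In a \textit{duel}, $A_i$ consists of a silent shot and a noisy shot. Type $\theta_i$ has $n_i(\theta_i)$ bullets, and $\cL_i(\theta_i)$ consists of the prefixes of some nonempty set of words of length $n_i(\theta_i)$. So the order of silent and noisy bullets may be prescribed, or may be left partly or wholly to the player. The accuracies $P_i(\omega,t)\in[0,1]$ are measurable in $\omega$ and continuous in $t$, and the payoff is \eqref{eq:duel}. As usual, a strategy describes what a player does as long as nobody has been hit. The duel is \textit{classical} if $d=0$ and each player has a single type.

\begin{theorem}[Existence of the value in duels]\label{thm:duel}
Consider a duel with $P_1(\omega,0)P_2(\omega,0)=0$ almost surely.
\begin{enumerate}[(i)]
\item The duel has a value, which is the same for every tie rule, and it has an $\epsilon$-Nash equilibrium for every $\epsilon>0$.
\item Suppose that the duel is classical, let $K=\max(n_1,n_2)\ge1$, and let $\varpi$ be a common modulus of continuity of $P_1$ and $P_2$. Then Theorem \ref{thm:main}(ii) holds with $\varphi=u$ and $\epsilon=20K\varpi(2/N)$. In particular, $V=\lim_N v_N^-=\lim_N v_N^+$.
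\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:C}.

\begin{remark}[Finding the equilibrium]\label{rem:LP}
For a classical duel and fixed $K$, the games $\Gamma_N^\pm$ have perfect recall and $O(N^{2K+1})$ nodes. A finite zero-sum game with perfect recall is solved by a linear program whose size is linear in that of the game tree \cite{KMS}. For Lipschitz accuracies it suffices to take $N=O(1/\epsilon)$.

Some authors require every bullet to be fired, which changes nothing here. In her last turn of $\Gamma_N^-$, Player 2 can do no better than to fire all that she has left, whatever she has heard. So Player 1 loses nothing by doing the same in his last turn. The same applies to Player 2 in $\Gamma_N^+$.
\end{remark}

\subsection{Examples}

\begin{example}[A duel with random distance and secret ammunition]
Let the stocks $n_1(\theta_1)$ and $n_2(\theta_2)$ have any joint law. Let $B^0,B^1,B^2$ be Brownian motions that are independent of each other and of $\theta$. Both players observe the position $W^0_t=\mu(\theta)t+B^0_t$, and the accuracies are $t\,p_i(W^0_t)$ with $p_i:\mathbb R\to[0,1]$ continuous. Player $i$ also receives the private signal
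\begin{align*}
W_t^i=\int_0^tb_i(\theta,W_s^0)\,ds+B_t^i ,
\end{align*}
where $b_i$ is bounded and measurable. By Girsanov's theorem $\PP\ll\QQ$, so the duel has a value.
\end{example}

\begin{example}[One action for each player]\label{ex:dynkin}
Give each player a single action. Let the payoff be $f_t(\omega)$ if Player 1 is the first to act and does so at time $t$, let it be $g_t(\omega)$ if Player 2 is, and let it be $\ell(\omega)$ if nobody acts. This is a Dynkin game. Suppose that $f$ and $g$ are continuous and that $\sup_t|f_t|$, $\sup_t|g_t|$ and $|\ell|$ are integrable.

Condition \eqref{eq:start} reads $f_0\le g_0$. Condition \eqref{eq:end} holds with empty closing words if $f_1\le\ell\le g_1$. If instead $f_1\ge g_1$, it holds when closing means acting, provided that one has not yet acted. No ordering is needed for $0<t<1$.
\end{example}

\section{Further results on when the value exists}\label{sec:limits}

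The following examples show that neither (ii) nor (iii) can be removed from Assumption \ref{ass}. For counterexamples of a similar kind in Dynkin games, see \cite{DMP}.

\begin{example}[No value without the condition at time $0$]\label{ex:start}
Let $d=0$ and give each player one silent action, so that a strategy amounts to a random time in $[0,1]\cup\{\infty\}$ for each type. Player 2 has one type, and Player 1 has two equally likely types $a$ and $b$. The payoff is $f$ if Player 1 is the first to act, $g$ if Player 2 is, $h$ in a tie, and $0$ if nobody acts, where
\begin{align*}
(f,g,h)=(1,0,-1)\ \text{ for type }a,\qquad (f,g,h)=(0,0,1)\ \text{ for type }b .
\end{align*}
Since $f\ge g$, Assumption \ref{ass}(iii) holds, as in Example \ref{ex:dynkin}.

Suppose that Player 2 acts at time $0$ with probability $p$. Type $b$ obtains $p$ by acting at time $0$. Type $a$ obtains nearly $1-p$ by acting at a small positive time that is not an atom of her distribution. Hence $V^*\ge1/2$.

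Suppose next that type $a$ acts at time $0$ with probability $r$. By acting at time $0$, Player 2 holds the payoff to at most $(1-r)/2$. By acting at a small positive time that is not an atom for either type, she holds it to nearly $r/2$. Hence $V_*\le1/4$, and there is no value.
\end{example}

\begin{example}[No value without the condition at time $1$]\label{ex:end}
Modify Example \ref{ex:start} so that the payoff is $f$ if Player 1 is the \textit{last} to act and $g$ if Player 2 is. Since $g\le f$, Assumption \ref{ass}(ii) now holds. The map $t\mapsto1-t$, with $\infty$ left fixed, turns this game into that of Example \ref{ex:start}. So again there is no value.
\end{example}

We end by stating what is not proved here. We do not obtain exactly optimal strategies. We also do not treat continuous firing \cite{LK,Positselskaya}, shots whose audibility is unknown to the shooter, or outside information that arrives in jumps.

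\appendix

\section{Proofs for Section \ref{sec:assoc}}\label{app:A}

We compare both associated games with a third one. The game $\Gamma_N^0$ is $\Gamma_N^-$ with one change: for $k\le N-1$, Player 1 learns $(Z_{k+1}^0,Z_{k+1}^1)$ already before his $k$th turn. Let $v_N^0$ be its value. Proposition \ref{prop:close} is the sum of the next two lemmas. In their proofs, $\alpha_k$ denotes a word of Player 1 and $\beta_k$ a word of Player 2.

\begin{lemma}[The first and last turns]\label{lem:ends}
$v_N^+\le v_N^0+2m(1/N)+\E D_\varphi(\theta,S)$.
\end{lemma}

\begin{proof}
Let $s$ be optimal for Player 1 in $\Gamma_N^+$. For $k\le N$, the word $\alpha_k$ that it prescribes for turn $k$ depends on his type, his randomization, his draws up to round $k$, and the sounds of $\beta_1,\dots,\beta_{k-1}$. In $\Gamma_N^0$ he has all this information at turn $k-1$, if $k\ge2$. So in $\Gamma_N^0$ he can play
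\begin{itemize}
\item $\alpha_1\alpha_2$ in turn $1$, and $\alpha_{k+1}$ in turn $k$ for $2\le k\le N-2$;
\item $\alpha_Nc_1$ in turn $N-1$, where $c_1=c_1(\theta_1,\alpha_1\cdots\alpha_N)$;
\item the empty word in turn $N$.
\end{itemize}
Let $\rho$ be a pure strategy of Player 2 in $\Gamma_N^0$, and let $\beta_1,\dots,\beta_{N+1}$ be her words against this strategy. For $k\le N-1$, the word $\beta_k$ depends only on her type, her draws up to round $k$, and the sounds of $\alpha_1,\dots,\alpha_k$. She has this information at turn $k$ of $\Gamma_N^+$. She therefore has a strategy $\rho'$ in $\Gamma_N^+$ that, against $s$, plays $\beta_1,\dots,\beta_{N-1}$ and then $c_2=c_2(\theta_2,\beta_1\cdots\beta_{N-1})$.

Run both games with the same $\theta$, the same $Z$ and the same randomization of Player 1. Put
\begin{align*}
R:=(\alpha_2,\tfrac2N)(\beta_2,\tfrac2N)\cdots(\alpha_{N-1},\tfrac{N-1}N)(\beta_{N-1},\tfrac{N-1}N)(\alpha_N,1).
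\end{align*}
The records in $\Gamma_N^+$ and in $\Gamma_N^0$ are $1/N$-close to, respectively,
\begin{align*}
R^+&:=(\alpha_1,0)(\beta_1,0)\,R\,(c_2,1)(\alpha_{N+1},1),\\
R^0&:=(\beta_1,0)(\alpha_1,0)\,R\,(c_1,1)(\beta_N\beta_{N+1},1),
\end{align*}
where $\alpha_{N+1}$ is the last word of $s$ against $\rho'$. We pass from $R^+$ to $R^0$ by one exchange as in \eqref{eq:start} and one as in \eqref{eq:end}. Hence $\varphi(\theta,S,R^+)\le\varphi(\theta,S,R^0)+D_\varphi(\theta,S)$. The expected payoff of $(s,\rho')$ is at least $v_N^+$, and $\rho$ was arbitrary. The claim follows.
\end{proof}

\begin{lemma}[One step of foresight is worth little]\label{lem:foresight}
We have
\begin{align*}
v_N^0\le v_N^-+m(1/N)+12K(M+L)N^{-1/4}\log N,
\end{align*}
and $v_N^0=v_N^-$ if $d=0$.
\end{lemma}

\begin{proof}
If $d=0$ the two games coincide. In general, write $X_k=Z_k^0$ and $Y_k=Z_k^1$. Let $\nu$ be the law of $X_k$, which is a point mass if $W^0$ is absent. Put $\eta=N^{-1/4}$, and let $s$ be an optimal mixed strategy of Player 1 in $\Gamma_N^0$. We imitate $s$ in $\Gamma_N^-$. Moves that are unlikely are made one turn late, and moves that are likely are made on time, using a private substitute for the next common draw.

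\medskip\noindent\textit{Step 1: The probability of a move.}
For $k\le N-1$, let $H_k$ be the public history of $\Gamma_N^0$ before the $k$th turn of Player 1. It consists of $X_1,\dots,X_k$ and the sounds of $\beta_1,\dots,\beta_k$ and $\alpha_1,\dots,\alpha_{k-1}$. Let $\Lambda$ consist of $\theta_1$, of $Y_1,\dots,Y_N$, and of the pure strategy drawn from $s$.

For a value $H$ of $H_k$, let $E(H)$ be the event that $\Lambda$, when faced with the common draws and the sounds of Player 2 listed in $H$, produces the sounds of Player 1 listed in $H$. Let $p_k(H,x)$ be the conditional probability, given $E(H)$, that $\Lambda$ prescribes a nonempty word in turn $k$ after $H$ and $X_{k+1}=x$. We put $p_k(H,x)=0$ if $E(H)$ is a null event.

Consider any strategy of Player 2. Let $\Xi$ consist of $\theta_2$, of $Z_1^2,\dots,Z_N^2$, and of her private randomization. Given $\Xi$ and $X=(X_1,\dots,X_N)$, the event $\{H_k=H\}$ is either empty or equal to $E(H)$. Since $\Lambda$ is independent of $(\Xi,X)$,
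\begin{align}\label{eq:p}
\Pr(\alpha_k\ne\emptyset\mid\Xi,X,H_k)=p_k(H_k,X_{k+1}).
\end{align}
Put $B_k(H):=\{x:p_k(H,x)>\eta\}$. This set is determined by public information, so both players know it.

\medskip\noindent\textit{Step 2: A strategy in $\Gamma_N^-$.}
Player 1 simulates a play of $\Gamma_N^0$ in which he follows $s$, the sounds of Player 2 are the actual ones, and $X,Y$ are replaced by sequences $\hat X,\hat Y$. From now on $\alpha_k$ and $H_k$ refer to this simulated play.

He privately draws $\hat Y_1$ with the law of $Y_1$, and $X'_2,\dots,X'_N$ with law $\nu$, all independent. He puts $\hat Y_{k+1}=Y_k$ and $\hat X_1=X_1$. For $k\le N-1$ define
\begin{align}\label{eq:swap}
(\hat X_{k+1},\tilde X_{k+1}):=
\begin{cases}
(X_{k+1},X'_{k+1}),&\text{if neither $X_{k+1}$ nor $X'_{k+1}$ lies in }B_k(H_k),\\
(X'_{k+1},X_{k+1}),&\text{otherwise.}
\end{cases}
\end{align}
Note that $\hat X_{k+1}\in B_k(H_k)$ if and only if $X'_{k+1}\in B_k(H_k)$. At his actual $k$th turn he knows $H_k$, $X'_{k+1}$ and $\hat Y_1,\dots,\hat Y_{k+1}$. There are two cases.
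\begin{itemize}
\item If $X'_{k+1}\in B_k(H_k)$, he already knows that $\hat X_{k+1}=X'_{k+1}$. He computes $\alpha_k$ and plays it in turn $k$.
\item Otherwise we call $k$ \textit{late}. He waits until $X_{k+1}$ is revealed, computes $\alpha_k$, and plays it at the beginning of turn $k+1$.
\end{itemize}
The word $\alpha_N$ is played in turn $N$. His words are thus played in their simulated order, and we have defined a randomized strategy in $\Gamma_N^-$.

\medskip\noindent\textit{Step 3: The simulation is a play of $\Gamma_N^0$.}
Fix a pure strategy $\rho$ of Player 2 in $\Gamma_N^-$. Let $\mathcal G_k$ be generated by $\theta$, the pure strategy drawn from $s$, $\hat Y_1$, all $Y_j$ and $Z_j^2$, and the variables $X_j,X_j'$ with $j\le k$. Then $H_k$ is $\mathcal G_k$-measurable, while $(X_{k+1},X'_{k+1})$ is independent of $\mathcal G_k$ with law $\nu\otimes\nu$.

For a fixed set $B_k(H_k)$, the map \eqref{eq:swap} exchanges the two coordinates on a symmetric set. It is therefore its own inverse and preserves $\nu\otimes\nu$. So $(\hat X_{k+1},\tilde X_{k+1})$ is also independent of $\mathcal G_k$ with law $\nu\otimes\nu$. It follows that $\hat Z:=(\hat X,\hat Y,Z^2)$ has the law of $Z$, and that $\theta$, $\hat Z$, $\tilde X$ and the pure strategy drawn from $s$ are independent.

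We may hence regard $\tilde X$ as a private randomization of Player 2 in the game $\Gamma_N^0$ with draws $\hat Z$. In that game, at her turn $k+1\le N$, she knows $H_k$, $\hat X_{k+1}$ and the sound of $\alpha_k$. By inverting \eqref{eq:swap} she recovers $X_1,\dots,X_{k+1}$. She also knows which $j\le k$ are late, so she can reconstruct the sounds of the first $k$ actual turns of Player 1. She can thus compute the word $\beta_{k+1}$ that $\rho$ prescribes. The same is clearly true in her first and last turns.

This defines a randomized strategy $\hat\rho$ in $\Gamma_N^0$, and the simulated play is the play of $(s,\hat\rho)$. In particular, \eqref{eq:p} holds with $\hat X$ in place of $X$ and $\Xi=(\theta_2,Z^2,\tilde X)$. If $\hat S$ and $\hat R$ are the simulated path and record, then
\begin{align}\label{eq:sim}
\E\,\varphi(\theta,\hat S,\hat R)\ge v_N^0 .
\end{align}

\noindent\textit{Step 4: Comparison with the actual play.}
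The actual record $R$ differs from $\hat R$ only in that, for late $k$, the word $\alpha_k$ comes after $\beta_{k+1}$ and has time $(k+1)/N$. Let
\begin{align*}
F_k:=\{k\text{ is late and }\beta_{k+1}\ne\emptyset\},\qquad k\le N-1.
\end{align*}
The two records are $1/N$-close unless $F_k\cap\{\alpha_k\neq\emptyset\}$ occurs for some $k$.

The index $k$ is late exactly when $\hat X_{k+1}\notin B_k(H_k)$. In that case $\beta_{k+1}$ is chosen before $\alpha_k$ is heard. So $F_k$ is determined by $(\Xi,\hat X,H_k)$, and $p_k(H_k,\hat X_{k+1})\le\eta$ on $F_k$. By \eqref{eq:p},
\begin{align}\label{eq:collision}
\sum_k\Pr(F_k,\ \alpha_k\ne\emptyset)\le\eta\sum_k\Pr(\beta_{k+1}\ne\emptyset)\le\eta K .
\end{align}

Next, let $n$ be the number of $k$ for which the second case in \eqref{eq:swap} occurs. Given $\mathcal G_k$, each of $X_{k+1}$, $X'_{k+1}$ and $\hat X_{k+1}$ has law $\nu$. Using Markov's inequality and \eqref{eq:p}, we get
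\begin{align*}
\E n\le2\sum_k\Pr\big(\hat X_{k+1}\in B_k(H_k)\big)\le\frac2\eta\sum_k\E\,p_k(H_k,\hat X_{k+1})=\frac2\eta\sum_k\Pr(\alpha_k\ne\emptyset)\le\frac{2K}\eta .
\end{align*}
The sequences $X$ and $\hat X$ differ in at most $n$ places, and $\sum_{j\le k}(\hat Y_j-Y_j)=\hat Y_1-Y_k$. All draws are bounded by $2\log N$, so
\begin{align}\label{eq:path}
\E\|S-\hat S\|_\infty\le\frac{4\log N}{\sqrt N}\Big(1+\frac{2K}\eta\Big).
\end{align}
Combining \eqref{eq:sim}, \eqref{eq:collision} and \eqref{eq:path} gives
\begin{align*}
\E\,\varphi(\theta,S,R)\ge v_N^0-m(1/N)-2MK\eta-\frac{4L\log N}{\sqrt N}\Big(1+\frac{2K}\eta\Big).
\end{align*}
The last two error terms add up to at most $12K(M+L)N^{-1/4}\log N$. Since $\rho$ was arbitrary, the lemma follows.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:B}

In this appendix $\omega$ has law $\QQ$ unless stated otherwise. Let $T=(T_1,\dots,T_N)$, $\zeta_k$ and $Z_k$ be as in Construction \ref{con:lift}, and let $S$ be the path built from $Z$. Given $T$, the $\zeta_k$ are independent standard normal vectors. Hence $Z$ is independent of $(\theta,T)$ and has the law used in Problem \ref{prob:assoc}.

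\begin{lemma}\label{lem:approx}
$\E\|W-S\|_\infty\le r_N:=C_d\sqrt{\log N/N}$, where $C_d$ depends only on $d$ and $C_0=0$.
\end{lemma}

\begin{proof}
The Gaussian tail bound gives $\E|\zeta_k-Z_k|=O(1/N)$. Since $|T_k-T_{k-1}-1/N|\le N^{-2}$, we have $|\sqrt{T_k-T_{k-1}}-N^{-1/2}|\le N^{-3/2}$. Therefore
\begin{align*}
\E\max_k|W_{T_k}-S_{k/N}|\le\sum_{k=1}^N\big(N^{-3/2}\E|\zeta_k|+N^{-1/2}\E|\zeta_k-Z_k|\big)=O(N^{-1/2}).
\end{align*}
For $t\in[(k-1)/N,k/N]$, the point $S_t$ is a convex combination of $S_{(k-1)/N}$ and $S_{k/N}$, and $t$ is within $2/N$ of both $T_{k-1}$ and $T_k$. It remains to use the standard bound $\E\sup_{|t-t'|\le2/N}|W_t-W_{t'}|=O(\sqrt{\log N/N})$.
\end{proof}

\begin{lemma}[What a lift guarantees]\label{lem:lift}
Let $\sigma_1^*$ be the lift of an optimal strategy $s$ of Player 1 in $\Gamma_N^-$. Against any strategy $\sigma_2$, a tie has probability zero and
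\begin{align*}
J(\sigma_1^*,\sigma_2)\ge v_N^--\delta,\qquad\text{where }\ \delta:=\|\bar u-\varphi\|+m(2/N)+Lr_N .
\end{align*}
Likewise, the lift $\sigma_2^*$ of an optimal strategy of Player 2 in $\Gamma_N^+$ satisfies $J(\sigma_1,\sigma_2^*)\le v_N^++\delta$ for all $\sigma_1$.
\end{lemma}

\begin{proof}
The second claim follows from the first by exchanging the players and changing the sign of the payoff. We prove the first.

\medskip\noindent\textit{Step 1: The order of moves.}
After any move at time $t$, every plan of Player 1 is for a time strictly greater than $t$. If he made or heard the move, this is part of the construction. Otherwise it was a silent move of Player 2, which was carried out only because his current plan was strictly later. This has two consequences.
\begin{enumerate}[(a)]
\item The moves occur in the following order: those of Player 2 in $[T_0,T_1)$, then the move of Player 1 at $T_1$ if there is one, then those of Player 2 in $[T_1,T_2)$, and so on, ending with those of Player 2 in $[T_N,1]$.
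\item A tie can occur only at some $T_k$, and all moves before it have times strictly less than $T_k$.
\end{enumerate}

\noindent\textit{Step 2: There is no tie.}
Fix $k\le N+1$ and a list $y=(y_1,\dots,y_{k-1})$ of possible sounds of Player 1, where empty sounds are allowed. Run $\sigma_2$ against a dummy opponent who emits $y_j$ at time $T_j$ for $j<k$ and does nothing else. In this run, a sound at time $T_j$ is delivered before any move planned for a time $\geq T_j$. The run produces finitely many plans. They are measurable functions of $(\xi_2,\theta_2,O^2,T_1,\dots,T_{k-1})$.

Let $y$ be the list of sounds that Player 1 actually makes at $T_1,\dots,T_{k-1}$. By (a), the actual histories of Player 2 agree with those of the run until time $T_k$ (until the end if $k=N+1$), or until an earlier tie. By (b), a tie at $T_k$ thus requires that one of the plans in this run is for the time $T_k$.

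For fixed $k\le N$ and fixed $y$ this has probability zero, because $T_k$ has a density and is independent of $(\xi_2,\theta_2,O^2,T_1,\dots,T_{k-1})$. There are only finitely many pairs $(k,y)$. So a tie has probability zero when $\omega$ has law $\QQ$, and hence also when it has law $\PP$.

\medskip\noindent\textit{Step 3: The play is a play of $\Gamma_N^-$.}
Let $\beta_k$ be the concatenation of the words of Player 2 in $[T_{k-1},T_k)$, and let $\beta_{N+1}$ be that of her words in $[T_N,1]$. Let $\alpha_k$ be the word, possibly empty, of Player 1 at $T_k$. By construction, $\alpha_k$ is the word that his pure strategy prescribes for turn $k$ of $\Gamma_N^-$, given his type, his draws, and the sounds of $\beta_1,\dots,\beta_k$.

By Step 2 and Definition \ref{def:strategy}(ii), the word $\beta_k$ is a function of $\xi_2$, $\theta_2$, $T$, the sounds of $\alpha_1,\dots,\alpha_{k-1}$, and the path of $O^2$ on $[0,T_k]$. For $k=N+1$ the whole path is used.

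Given $T$, the increment processes of $O^2$ on the intervals $[T_{k-1},T_k]$ and $[T_N,1]$ are independent of each other and of $(\theta,W^1)$. Moreover, $(Z_k^0,Z_k^2)$ is a function of the $k$th of them. Player 2 can therefore reproduce these data in $\Gamma_N^-$ by private randomization, as follows. She first draws $\xi_2$ and $T$. In round $k$ she draws the $k$th increment process from its conditional law given $(T,Z_k^0,Z_k^2)$. Before her last turn she draws a Brownian increment process on $[T_N,1]$.

This gives a randomized strategy $\rho$ in $\Gamma_N^-$ such that $(\theta,Z,\beta_1,\alpha_1,\dots,\alpha_N,\beta_{N+1})$ has the law of the play of $(s,\rho)$. Let $R'$ be the record that $\Gamma_N^-$ assigns to these words. Then $\E\,\varphi(\theta,S,R')\ge v_N^-$.

By (a), the actual record $R$ is $2/N$-close to $R'$. With Lemma \ref{lem:approx} we conclude that
\begin{align*}
J(\sigma_1^*,\sigma_2)=\E\,\bar u(\omega,R)&\ge\E\,\varphi(\theta,W,R)-\|\bar u-\varphi\|\\
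&\ge\E\,\varphi(\theta,S,R')-m(2/N)-Lr_N-\|\bar u-\varphi\|\ \ge\ v_N^--\delta. \qedhere
\end{align*}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We start with (iii). By Assumption \ref{ass}(i), $\omega\mapsto\bar u(\omega,\cdot)$ is an integrable map into the separable Banach space $C(\cR)$. It can therefore be approximated in $\|\cdot\|$ by finite sums $\sum_j\psi_j(\omega)u_j(R)$ with $u_j\in C(\cR)$ and $\psi_j$ indicator functions. Bounded functions that are Lipschitz in the path are dense in $L^1(\QQ)$, so we may take the $\psi_j$ to be of this kind instead. The sum is then regular. Thus we can first make $\|\bar u-\varphi\|$ small and then let $N\to\infty$, which proves (iii).

By \eqref{eq:defect} and Lemma \ref{lem:approx}, $\E D_\varphi(\theta,S)\le4\|\bar u-\varphi\|+4Lr_N$. Let $\delta$ be as in Lemma \ref{lem:lift}. Proposition \ref{prop:close} then gives
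\begin{align}\label{eq:gap}
(v_N^++\delta)-(v_N^--\delta)\le\epsilon
\end{align}
for a suitable $C$ in \eqref{eq:eps}, with $C=0$ if $d=0$. Also $\delta\le\epsilon$. By Lemma \ref{lem:lift},
\begin{align}\label{eq:chain}
v_N^--\delta\le\inf_{\sigma_2}J(\sigma_1^*,\sigma_2)\le V_*\le V^*\le\sup_{\sigma_1}J(\sigma_1,\sigma_2^*)\le v_N^++\delta .
\end{align}
The two ends of \eqref{eq:chain} do not depend on the tie rule. By \eqref{eq:gap} and (iii) they can be made arbitrarily close, which proves (i).

Finally, both $V$ and $J(\sigma_1^*,\sigma_2^*)$ lie between the infimum and the supremum in \eqref{eq:chain}. Together with \eqref{eq:gap}, this gives all the statements in (ii). \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{cor:conv}.}
The chain \eqref{eq:chain} remains valid for any classes of strategies that contain $\sigma_1^*$ and $\sigma_2^*$. Lifts always satisfy $\tau>t(h)$, so they never react instantly. \hfill$\square$

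\section{Proofs for Section \ref{sec:duels}}\label{app:C}

\noindent\textbf{Proof of Theorem \ref{thm:duel}.}
We verify Assumption \ref{ass} and suppress $\omega$. Part (i) holds because \eqref{eq:duel} is continuous in the times and bounded by $1$.

Shots with accuracy zero can be deleted from a record without changing \eqref{eq:duel}. At time $0$ this applies to all shots of at least one player. Hence \eqref{eq:start} holds with equality.

For part (iii), let $c_i(\theta_i,\gamma)$ be any continuation that uses all remaining bullets. We have $u(RR')=u(R)+\pi(R)u(R')$, where $\pi(R)\geq0$ is the probability that all shots in $R$ miss. So it suffices to compare the blocks at time $1$. Let $p_i$ be the probability that at least one shot of $c_i$ hits at time $1$. Let $p_1'\le p_1$ and $p_2'\le p_2$ be the corresponding probabilities for $\alpha$ and $\beta$. Then
\begin{align*}
u\big((c_2,1)(\alpha,1)\big)&=-p_2+(1-p_2)p_1'\le p_1-p_2-p_1p_2,\\
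u\big((c_1,1)(\beta,1)\big)&=p_1-(1-p_1)p_2'\ge p_1-p_2+p_1p_2 .
\end{align*}
This proves \eqref{eq:end}, and claim (i) follows from Theorem \ref{thm:main}.

In the classical case $\bar u=u$. Changing the hit probability of one shot by an amount $\kappa$ changes \eqref{eq:duel} by at most $2|\kappa|$, and a record has at most $2K$ shots. So $u$ is regular with modulus $m=4K\varpi$. With $\varphi=u$ and $d=0$, formula \eqref{eq:eps} becomes $\epsilon=20K\varpi(2/N)$, which proves (ii). \hfill$\square$

\end{document}
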